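\documentclass[12pt,envcountsame,envcountsect]{llncs}
\usepackage{a4wide,amssymb,amsmath,enumerate}
\title{Sharp bounds for the construction of Hanf sentences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cG{\mathcal G}
\def\bF{\mathbb F}
\def\dist{\mathrm{dist}}
\def\sphere{\mathrm{sph}}
\def\mk{\mathrm{mark}}
\begin{document}
\maketitle

\begin{abstract}
  Let $N$ be the number of spheres of radius $2^{q-1}$ under a fixed
  degree bound $f\ge3$. We transform every first-order sentence $\Phi$
  of quantifier rank $q$ into Hanf normal form in time
  $|\Phi|\cdot N\cdot(\log N)^{O(1)}$, and we show that size
  $N^{1-o(1)}$ is unavoidable over every signature that is not purely
  unary. Earlier bounds were tight only up to a constant factor in the
  third exponent. The counting threshold of the construction is optimal
  up to a factor $2^{O(q)}$.
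\end{abstract}

\section{Introduction}

Several normal forms make the locality of first-order logic visible in
its syntax. Gaifman's normal form \cite{Gai82} applies to all
structures, but it can be non-elementarily larger than the given formula
\cite{DGKS07}. On structures of bounded degree, Hanf's theorem
\cite{Han65,FSV95} provides a more rigid one: every sentence is
equivalent to a Boolean combination of statements ``at least $m$
elements are surrounded by the sphere $\tau$''. This Hanf normal form is
used for model checking \cite{See96}, for query evaluation under updates
\cite{BKS17}, and for computing other normal forms and decompositions
\cite{HKS13,HHS15,FH18}.

Bollig and Kuske \cite{BK12} computed it in time
$2^{f^{2^{O(|\Phi|)}}}$ from a formula $\Phi$ and a degree bound $f$,
and they proved that three exponentials are needed for $f=3$. In terms
of the quantifier rank $q$, the best published bound that we know is
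$2^{(|\Phi|\cdot f^{4^q})^{O(1)}}$ \cite{HKS13,HKS16}; see
\cite[Sect.~3.1]{FH18}. These upper and lower bounds agree only after
three logarithms have been taken, and then only up to a constant factor.

This paper determines the first logarithm asymptotically. Fix $f\ge3$
and a signature that is not purely unary. Put $d=2^{q-1}$, and let $N$
be the number of isomorphism types of spheres of radius $d$ and degree
at most $f$. Then
\[
  \log_2N=\tfrac f2\log_2(f-1)\cdot d\,(f-1)^{d-1}+O\bigl((f-1)^d\bigr)\,.
\]
We compute a Hanf normal form of a sentence $\Phi$ of quantifier rank
$q$ in time
\[
  |\Phi|\cdot N\cdot(\log N)^{O(1)}
\]
(Theorem~\ref{T-construction}). For a short sentence, this is
essentially the time needed to list the spheres once. Conversely, there
are sentences of quantifier rank $q$ and length $O(d^3)$ all of whose
Hanf normal forms mention
\[
  N\cdot2^{-O\left(\sqrt{\log N}\,(\log\log N)^{3/2}\right)}
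\]
different spheres (Theorem~\ref{T-size}). Both results extend to
formulas with free variables. Moreover, the numbers $m$ in our normal
form are $O((f-1)^{d/2})$, and this is optimal up to a factor $O(d^5)$
even if arbitrary radii are allowed (Theorem~\ref{T-threshold}).

The radius $2^{q-1}$ is not new; it is Libkin's locality bound
\cite{Lib00}. From \cite{BK12} we take two ideas: distant witnesses are
found by subtracting the nearby ones from a global count, and lower
bounds are proved by adding many copies of harmless structures. The new
point in the construction is that only the outermost quantifiers need
whole spheres. The rest of the formula depends on a part of the sphere
for which there are just $N^{2/f+o(1)}$ possibilities. The new point in
the lower bound is that a constant fraction of all spheres become hard
instances for one sentence after very few changes.

We do not know whether the remaining factor between the two bounds can
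be reduced to $(\log N)^{O(1)}$. Note also that our bounds are sharp as
functions of the quantifier rank. The hard sentences have length
exponential in $q$, so they do not replace the lower bound of
\cite{BK12} in terms of length alone.

\section{Definitions and background}

We fix a finite relational signature $L$ with a symbol $E$ of arity at
least two. Constants in $O$-notation may depend on $L$ and on every
parameter that is said to be fixed. Logarithms have base~$2$. By a
\emph{tuple of} a structure $\cA$ we mean a tuple in one of its
relations, together with the name of that relation. Two different
elements are \emph{adjacent} if they occur in a common tuple. Distance,
degree and connectedness refer to the resulting \emph{Gaifman graph}.
Throughout, $f$ is a degree bound and all structures have degree at most
$f$. Formulas are \emph{$f$-equivalent} if they agree on all these
structures under all assignments. The upper bounds hold for finite and
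infinite structures, and the lower bounds use finite ones only.

We keep the conventions of \cite{BK12}. For $d\ge1$, the \emph{ball}
$B_d^\cA(\bar a)$ consists of the elements at distance less than $d$
from some entry of $\bar a$. (Most other papers call this radius $d-1$.)
The substructure induced on the ball, with the \emph{centers} $\bar a$
as constants, is denoted $S_d^\cA(\bar a)$. Structures of this form are
\emph{$d$-spheres}, and we regard the \emph{radius} $d$ as part of the
sphere. Let $N_k(d)$ be the number of $d$-spheres with $k$ centers up to
isomorphism. A ball around one element has at most
\[
  \nu(d)=1+f\sum_{i=0}^{d-2}(f-1)^i
\]
elements. For $f\ge2$ we have $\nu(d)\le f^d$, and for $f\ge3$,
\begin{equation}\label{eq-nu}
  (f-2)\,\nu(d)=f(f-1)^{d-1}-2
  \qquad\text{and}\qquad \nu(d+1)\ge2\nu(d)\,.
\end{equation}

From a $d$-sphere $\tau$, one computes in polynomial time a formula
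$\sphere_\tau$ that holds of $\bar a$ in $\cA$ exactly if
$S_d^\cA(\bar a)\cong\tau$. In this case $\bar a$ \emph{realises}
$\tau$. A \emph{Hanf formula} in the variables
$\bar x=(x_1,\dots,x_n)$ has the form
\[
  \exists^{\ge m}y:\sphere_\tau(\bar x,y)\,,
\]
where $\tau$ has $n+1$ centers and $m\ge1$ is the \emph{threshold}.
Written out in first-order logic, it has length
$O(m^2)+|\sphere_\tau|$. A \emph{Hanf normal form} is a Boolean
combination of Hanf formulas and the constants true and false. Later
papers treat free variables slightly differently, but the definitions
agree for sentences.

The following two results are our points of comparison. Neither is used
in the proofs.

\begin{theorem}[Bollig and Kuske \cite{BK12}]\label{T-BK}
  An $f$-equivalent Hanf normal form of a formula $\Phi$ is computable
  in time $2^{f^{2^{O(|\Phi|)}}}$. Over two binary relations and one
  unary relation, some sentences of length $O(k)$ have no $3$-equivalent
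  Hanf normal form shorter than $2^{2^{2^k+1}-1}$.
\end{theorem}

\begin{theorem}[Libkin \cite{Lib00}]
  If each $2^{q-1}$-sphere with one center has equally many realisations
  in two finite structures, then these satisfy the same sentences of
  quantifier rank at most $q$.
\end{theorem}

Libkin's theorem compares exact numbers and gives no bound on the size
of a normal form. The effective constructions that followed
Theorem~\ref{T-BK} use the radius $4^q$, and thresholds that exceed the
size of a ball of that radius; see \cite[Sect.~4]{HHS15}. They have been
extended to counting quantifiers \cite{HKS16} and to counting terms
\cite{KS17}. We stay with first-order logic.

To state our bounds explicitly, we have to count spheres. Say that a
graph \emph{carries} a structure on its vertex set if every tuple lies
in the closed neighbourhood of some vertex. For instance, a structure is
carried by its Gaifman graph.

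\begin{lemma}\label{L-carry}
  Fix $f\ge3$ and $k\ge1$. Let $\nu=\nu(d)$ and $0\le\mu\le fk\nu$.
  Consider the graphs of degree at most $f$ with $k$ centers and at most
  $k\nu$ vertices, in which every component contains a center and there
  are at most $\mu$ more edges than vertices. Up to isomorphism, they
  carry at most $2^{\mu\log\nu+O(\nu)}$ structures with $k$ centers.
\end{lemma}

\begin{proof}
  There are $2^{O(\nu)}$ choices for a spanning forest and the positions
  of the centers. The forest has at most $k$ components, so at most
  $t=\lfloor\mu\rfloor+k$ edges remain. They can be chosen in at most
  $(3k^2\nu^2/t)^t=\nu^t(3k^2\nu/t)^t\le2^{\mu\log\nu+O(\nu)}$ ways.
  Given the graph, there are only $O(\nu)$ possible tuples.\qed
\end{proof}

We abbreviate
\[
  \Lambda(d)=\tfrac f2\log(f-1)\cdot d\,(f-1)^{d-1}\,.
\]
By \eqref{eq-nu}, $\Lambda(d)=(\frac f2-1)\,\nu(d)\log\nu(d)+O(\nu(d))$
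for fixed $f\ge3$.

\begin{lemma}\label{L-count}
  Fix $f\ge3$ and $k\ge1$. Then $\log N_k(d)=k\Lambda(d)+O(\nu(d))$.
  For large $d$, at least half of the $d$-spheres with one center have
  more than $\frac34\nu(d)$ elements.
\end{lemma}

\begin{proof}
  Write $\nu=\nu(d)$. A Gaifman graph with $v$ vertices has at most
  $(\frac f2-1)v$ more edges than vertices. Lemma~\ref{L-carry}
  therefore gives the upper bound on $N_k(d)$. It also shows that at
  most $2^{\frac34\Lambda(d)+O(\nu)}$ spheres with one center have at
  most $\frac34\nu$ elements. Disjoint unions give
  $N_k(d)\ge N_1(d)^k$. So both claims follow once we show
  $\log N_1(d)\ge\Lambda(d)-O(\nu)$.

  Let $T$ be the complete tree of degree $f$ and depth $d-1\ge1$. Choose
  two disjoint sets of $h=\lfloor f(f-1)^{d-2}/2\rfloor$ leaves, and add
  the edges of $f-1$ bijections between them. This can be done in
  $(h!)^{f-1}=2^{\Lambda(d)-O(\nu)}$ ways. Each resulting graph has
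  degree at most $f$ and arises in at most $(f-1)^{(f-1)h}$ ways. An
  isomorphism between two of these rooted graphs preserves the distance
  from the root, so it is one of the at most $(f!)^\nu$ automorphisms of
  $T$. Hence we obtain $2^{\Lambda(d)-O(\nu)}$ non-isomorphic rooted
  graphs, and each is the Gaifman graph of a $d$-sphere.\qed
\end{proof}

\section{Construction of a small Hanf normal form}

\begin{theorem}\label{T-construction}
  Let $q\ge2$ and $d=2^{q-1}$. Given $f\ge2$ and a formula $\Phi$ of
  quantifier rank at most $q$ with free variables among
  $x_1,\dots,x_n$, one can compute an $f$-equivalent Hanf normal form
  $\Psi$ in time $|\Phi|\cdot2^{((n+1)f^d)^{O(1)}}$. Each Hanf formula
  in $\Psi$ has radius $d$ and threshold $1$, or it has radius at most
  $d/2$.

  If $f\ge3$ and $n$ are fixed, then all thresholds are at most
  $(n+1)\,\nu(d/2+1)+1$, and the running time is
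  \[
    |\Phi|\cdot N_{n+1}(d)\cdot(\log N_{n+1}(d))^{O(1)}\,.
  \]
\end{theorem}

The first part contains the upper bound of Theorem~\ref{T-BK}. The main
step of the proof is Lemma~\ref{L-construction}, which eliminates
quantifiers from the outside in. It works with spheres from which the
tuples connecting elements of the outermost layer have been removed.

Call a tuple \emph{constant} if all its entries are equal. For $d\ge2$,
the \emph{$d$-core} $C_d^\cA(\bar a)$ has the same universe and centers
as $S_d^\cA(\bar a)$, but it keeps only the tuples that are constant or
have an entry in $B_{d-1}^\cA(\bar a)$. We put
$C_1^\cA(\bar a)=S_1^\cA(\bar a)$. A core contains all tuples among its
centers, and distances from the set of centers are the same as in $\cA$.
In particular, every $d$-core is a $d$-sphere. The cores
$C_d^\cA(\bar a)$ and $C_d^\cA(a_i)$ can be read off from
$S_d^\cA(\bar a)$.

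\begin{lemma}\label{L-nested}
  Let $e\ge1$ and $\gamma=C_{2e}^\cA(\bar a)$. The elements at distance
  at most $e$ from $\bar a$ are the same in $\cA$ and in $\gamma$. For
  each such element $b$,
  \[
    C_e^\cA(\bar a)=C_e^\gamma(\bar a)\,,\qquad
    C_e^\cA(\bar ab)=C_e^\gamma(\bar ab)\,,\qquad
    C_e^\cA(b)=C_e^\gamma(b)\,.
  \]
\end{lemma}

\begin{proof}
  The first claim holds since $e\le2e-1$. The core $\gamma$ contains
  every tuple of $\cA$ with an entry at distance at most $2e-2$ from
  $\bar a$, and every constant tuple on its universe. For $e\ge2$, each
  of the three $e$-cores is determined by the tuples with an entry at
  distance at most $e-2$ from its centers, and by the constant tuples on
  its universe. All these tuples belong to $\gamma$. For $e=1$, note
  that a tuple over $\bar ab$ is constant or has an entry in
  $\bar a$.\qed
\end{proof}

\begin{lemma}\label{L-cores}
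  Fix $f\ge3$ and $k\ge1$. Up to isomorphism, there are at most
  $2^{\frac2fk\Lambda(d)+O(\nu(d))}$ $d$-cores with $k$ centers.
\end{lemma}

\begin{proof}
  Let $d\ge2$. Call the elements at distance less than $d-1$ from the
  centers \emph{inner}, and the others \emph{outer}. The core is carried
  by the graph of those Gaifman edges that have an inner end, and each
  component of this graph contains a center. Suppose that it has $i$
  inner and $o$ outer vertices, $s$ edges with two inner ends, and $t$
  other edges. Then
  \[
    s-i+k\ge0\,,\qquad o\ge t/f\,,\qquad 2s+t\le fi\,,\qquad
    i\le k\nu(d-1)\,.
  \]
  Using $1\le2(1-\frac1f)$ and \eqref{eq-nu}, we get
  \begin{align*}
    (s+t)-(i+o)&\le(s-i+k)+(1-\tfrac1f)\,t
      \le(1-\tfrac1f)(2s+t-2i+2k)\\
    &\le(1-\tfrac1f)\bigl((f-2)i+2k\bigr)\le k(f-1)^{d-1}\,.
  \end{align*}
  Now apply Lemma~\ref{L-carry} with $\mu=k(f-1)^{d-1}$.\qed
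\end{proof}

A \emph{$d$-layout} $\Delta$ for a list of variables is a partition of
the list into \emph{blocks}, together with a $d$-core $\gamma_I$ for
each block $I$ whose centers are indexed by $I$. An assignment $\bar a$
in $\cA$ \emph{fits} $\Delta$ if, for all blocks $I\ne J$,
\[
  \dist^\cA(\bar a_I,\bar a_J)>d\,,
\]
and $C_d^\cA(\bar a_I)\cong\gamma_I$ for every block $I$. The cores need
not be connected, and the balls around different blocks may overlap. For
an $e$-core $\sigma$ with one center, the \emph{counting statement}
$\#\sigma\ge m$ says that at least $m$ elements $b$ satisfy
$C_e^\cA(b)\cong\sigma$.

\begin{lemma}\label{L-construction}
  Let $\varphi$ have quantifier rank at most $j$, and let $\Delta$ be a
  $2^j$-layout for a list that contains its free variables. One can
  construct a Boolean combination $[\varphi]_\Delta$ of counting
  statements of radius at most $2^{j-1}$ such that
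  \[
    (\cA,\bar a)\models\varphi\iff\cA\models[\varphi]_\Delta
  \]
  whenever $\bar a$ fits $\Delta$ in $\cA$.
\end{lemma}

\begin{proof}
  We use induction on $\varphi$. An atomic formula with variables from
  different blocks is false, because the blocks are at distance more
  than $1$. Any other atomic formula is decided by the core of its
  block. In both cases $[\varphi]_\Delta$ is a truth value. The
  translation commutes with Boolean connectives.

  Let $\varphi=\exists y:\psi$, where we may assume that $y$ is a new
  variable, and put $e=2^{j-1}$. Let $\Delta^-$ be the $e$-layout with
  the same blocks in which each $\gamma_I$ is replaced by the $e$-core
  of its centers. Let $P$ be the set of pairs $(I,c)$, where $I$ is a
  block and $c\in\gamma_I$ has distance at most $e$ from the centers
  $\bar c_I$ of $\gamma_I$. We extend $\Delta^-$ to $y$ in two ways.
  \begin{enumerate}[(a)]
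  \item For $(I,c)\in P$, the layout $\Delta_{I,c}$ adds $y$ to the
    block $I$, whose core becomes $C_e^{\gamma_I}(\bar c_Ic)$.
  \item For an $e$-core $\sigma$ with one center, the layout
    $\Delta_\sigma$ has a new block $\{y\}$ with core $\sigma$. Let
    $p_\sigma$ be the number of $(I,c)\in P$ with
    $C_e^{\gamma_I}(c)\cong\sigma$.
  \end{enumerate}
  With $\sigma$ ranging over isomorphism types, define
  \begin{equation}\label{eq-step}
    [\varphi]_\Delta=\bigvee_{(I,c)\in P}[\psi]_{\Delta_{I,c}}
    \ \lor\ \bigvee_\sigma\bigl(\#\sigma\ge p_\sigma+1\ \land\
    [\psi]_{\Delta_\sigma}\bigr)\,.
  \end{equation}

  Suppose that $\bar a$ fits $\Delta$, and fix isomorphisms
  $C_{2e}^\cA(\bar a_I)\cong\gamma_I$. By Lemma~\ref{L-nested},
  $\bar a$ fits $\Delta^-$. Call $b\in\cA$ \emph{near} if
  $\dist^\cA(\bar a,b)\le e$, and \emph{far} otherwise.

  Different blocks are at distance more than $2e$. So a near element is
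  within distance $e$ of exactly one block, and the isomorphisms give a
  bijection between the near elements and $P$. If $b$ corresponds to
  $(I,c)$, then $\bar ab$ fits $\Delta_{I,c}$ by Lemma~\ref{L-nested}.
  By induction, the first disjunction in \eqref{eq-step} holds exactly
  if $\psi$ has a near witness.

  The same lemma shows that exactly $p_\sigma$ near elements have the
  $e$-core $\sigma$. Hence $\#\sigma\ge p_\sigma+1$ holds exactly if
  some far element $b$ has this core, and for every such $b$ the
  assignment $\bar ab$ fits $\Delta_\sigma$. By induction, the second
  disjunction holds exactly if $\psi$ has a far witness.\qed
\end{proof}

To reach the stated running time, we must list the spheres without
running through their labelled copies. We use the usual method of
augmentation and rejection of isomorphic copies, together with a theorem
of Babai and Luks \cite{BL83}: for every fixed degree bound, canonical
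forms of vertex-colored graphs are computable in polynomial time.

\begin{lemma}\label{L-list}
  Fix $f\ge3$ and $k\ge1$. The $d$-spheres with $k$ centers can be
  listed up to isomorphism, and grouped by the isomorphism type of their
  core, in time $N_k(d)\cdot\nu(d)^{O(1)}$.
\end{lemma}

\begin{proof}
  Encode a sphere as a graph with a vertex for each element, each tuple,
  and each position in a tuple. Colors record relation symbols, position
  numbers and centers. This graph has bounded degree, so spheres and
  cores have canonical forms that are computable in time
  $\nu(d)^{O(1)}$.

  In a $d$-sphere, choose a tuple whose distance $i$ from the centers is
  maximal, where the distance of a tuple is the least distance of an
  entry. Remove this tuple, and then all non-centers that lie in no
  tuple. The result is a $d$-sphere: shortest paths to elements at
  distance at most $i$ are unaffected, and every remaining element at
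  distance $i+1$ still shares a tuple with an element at distance $i$.

  So we start with the spheres without tuples and proceed in rounds. A
  round extends each sphere of the previous round in all
  $\nu(d)^{O(1)}$ ways by one tuple, some of whose entries may be new.
  It discards the results that are not $d$-spheres of degree at most
  $f$, and removes duplicates by sorting canonical forms. At the end, we
  sort by the canonical forms of the cores. Since
  $\log N_k(d)=\nu(d)^{O(1)}$, the time bound follows.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{T-construction}]
  Put a dummy quantifier in front of each atomic formula that is not in
  the scope of a quantifier. Then $\Phi$ is a Boolean combination of
  formulas $\exists y:\varphi(\bar x,y)$ of total length $O(|\Phi|)$,
  where $\varphi$ has quantifier rank at most $q-1$. A $d$-core $\gamma$
  with $n+1$ centers is a $d$-layout for $\bar xy$ with a single block.
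  By Lemma~\ref{L-construction}, $\exists y:\varphi$ is $f$-equivalent
  to
  \begin{equation}\label{eq-top}
    \bigvee_\gamma\Bigl(\Bigl(\,\bigvee_{\tau\text{ with core }\gamma}
      \exists^{\ge1}y:\sphere_\tau(\bar x,y)\Bigr)
      \land[\varphi]_\gamma\Bigr)\,,
  \end{equation}
  where $\tau$ ranges over the $d$-spheres with $n+1$ centers. Every
  $\tau$ occurs once.

  It remains to express a counting statement $\#\sigma\ge m$ of radius
  $e\le d/2$ by Hanf formulas. Let $\tau_1,\dots,\tau_s$ be the
  $e$-spheres with $n+1$ centers whose last center has the $e$-core
  $\sigma$. Let $z_i$ be the number of $y$ with
  $\sphere_{\tau_i}(\bar x,y)$. Whatever the value of $\bar x$, the
  statement says $z_1+\dots+z_s\ge m$. Split this sum into halves
  $\Sigma_1$ and $\Sigma_2$, write
  \[
    \bigvee_{i=0}^m\bigl(\Sigma_1\ge i\ \land\ \Sigma_2\ge m-i\bigr)\,,
  \]
  and continue recursively. This gives a Boolean combination of at most
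  $(2m+2)^{\lceil\log s\rceil}$ Hanf formulas of radius $e$ and
  threshold at most $m$, and it completes the construction of $\Psi$.

  We next bound the thresholds. At a quantifier of nesting depth
  $i\ge1$ in $\varphi$, the layout has $n+i$ variables and $e=d/2^i$.
  Hence
  \[
    p_\sigma\le|P|\le(n+i)\,\nu(d/2^i+1)\,.
  \]
  For $f\ge3$, passing from $i$ to $i+1$ at most doubles the first
  factor and, by \eqref{eq-nu}, at least halves the second. So all
  thresholds are at most $(n+1)\,\nu(d/2+1)+1$.

  Now let $f\ge3$ and $n$ be fixed. Formula \eqref{eq-step} makes at
  most
  \[
    \beta=(n+q)\,\nu(d/2+1)+N_1(d/2)
  \]
  recursive calls, and the work between calls is polynomial in $\beta$.
  Thus $[\varphi]_\gamma$ is computed in time
  $|\varphi|\cdot\beta^{O(q)}$. By Lemma~\ref{L-count}, $\log\beta$ and
  $\log s$ are $O(d(f-1)^{d/2})$, while $q$ and $\log m$ are $O(d)$.
  Including the translation of the counting statements, each $\gamma$
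  therefore takes time
  \[
    |\varphi|\cdot2^{O(d^2(f-1)^{d/2})}\le|\varphi|\cdot2^{O(\nu(d))}\,.
  \]
  By Lemma~\ref{L-cores}, all cores together take time
  \[
    |\varphi|\cdot2^{\frac2f(n+1)\Lambda(d)+O(\nu(d))}
    =O\bigl(|\varphi|\cdot N_{n+1}(d)\bigr)\,.
  \]
  The last step uses Lemma~\ref{L-count}, $2/f<1$ and
  $\nu(d)=o(\Lambda(d))$. By Lemma~\ref{L-list}, the rest of
  \eqref{eq-top} takes time $N_{n+1}(d)\cdot\nu(d)^{O(1)}$. Summing over
  the subformulas $\exists y:\varphi$ and using
  $\nu(d)=O(\log N_{n+1}(d))$ gives the claimed bound.

  Finally, let $f\ge2$ and $n$ belong to the input, and put
  $v=(n+1)f^d$. All spheres and cores above have at most $v$ elements,
  so they can be listed and compared by brute force in time
  $2^{v^{O(1)}}$. The numbers $q$, $m$, $\log\beta$ and $\log s$ are
  $v^{O(1)}$. Hence the total time is
  $|\Phi|\cdot2^{v^{O(1)}}$.\qed
\end{proof}

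\section{Optimality}

We show that neither the size nor the thresholds in
Theorem~\ref{T-construction} can be reduced by much. In this section,
$f\ge3$ is fixed, $q$ is sufficiently large, $d=2^{q-1}$, and
$\nu=\nu(d)$.

\begin{theorem}\label{T-size}
  There are sentences $\chi_q$ of quantifier rank $q$ and length
  $O(d^3)$ with the following property. For each fixed $n\ge0$, every
  Hanf normal form in the variables $x_1,\dots,x_n$ that is
  $f$-equivalent to $\chi_q$ mentions at least
  \[
    N_1(d)^{n+1}\cdot2^{-O(d^2\sqrt\nu)}
  \]
  pairwise non-isomorphic spheres of radius at least $d$.
\end{theorem}

The main case is $n=0$. It gives the bound in the introduction, since
$\log N_1(d)=\Theta(d\nu)$ and $\log\log N_1(d)=\Theta(d)$. The exponent
$n+1$ reflects the convention that every Hanf formula describes the
surroundings of all free variables.

We write $E(x,y)$ for $E(x,y,\dots,y)$. An element $x$ has a \emph{loop}
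if $E(x,x)$ holds. There is an \emph{arc} from $x$ to $y$ if
$E(x,y)\land\neg E(y,x)$ holds. \emph{Walks} follow arcs. A
\emph{source} has no incoming arc, and a \emph{sink} has no outgoing
arc. For $1\le i\le2^j$, repeated halving expresses ``there is a walk of
length exactly $i$ from $x$ to $y$'' with quantifier rank at most $j$
and length $O(i)$. The same holds for ``at most $i$''. Let
$\delta_j(x,y)$ be the latter formula for $i=2^j$, and put
\[
  \lambda_0(x)=E(x,x)\,,\qquad
  \lambda_{j+1}(x)=\exists y:\delta_j(x,y)\land\lambda_j(y)\,.
\]
Then $\lambda_j(x)$ has quantifier rank $j$ and length $O(2^j)$. It says
that some walk of length less than $2^j$ leads from $x$ to a loop.

We also need a large supply of marks. Let $\ell=d/16$. For a bijection
$\pi\colon\{0,\dots,\ell-1\}\to\{1,\dots,\ell\}$, the \emph{comb}
$P_\pi$ is the following tree with root $u_0$, directed away from the
root. It has a path $u_0,u_1,\dots,u_\ell$, and for each $i<\ell$ a
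further path that starts in $u_i$ and ends at depth $\ell+\pi(i)$. An
arc from $u$ to $v$ is represented by the single tuple $E(u,v)$. The
comb has $O(d^2)$ elements.

For $0\le i<\ell$ and $1\le j\le\ell$, let $t_{i,j}(x)$ say that there
is a walk of length $\ell+j$ from $x$ to a sink on which the element
reached after $i$ steps has at least two outgoing arcs. Since
$2\ell=2^{q-4}$, this needs quantifier rank at most $q-2$ and length
$O(d)$. At the root of $P_\pi$, the formula $t_{i,j}$ holds exactly if
$i\le\pi^{-1}(j)$. Let $\mk_\pi(x)$ say that all the $t_{i,j}$ have the
same truth values at $x$ as at the root of $P_\pi$. Every element
satisfies at most one of the formulas $\mk_\pi$, and whether it does
depends only on the arcs that can be reached from it. For a bijection
$\pi$ to be chosen below, we set
\[
  \chi_q=\exists x:\ x\text{ is a source}\ \land\ \neg\lambda_{q-1}(x)\
  \land\ \exists y:\bigl(\delta_{q-2}(x,y)\land\mk_\pi(y)\bigr)\,.
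\]
This sentence has quantifier rank $q$ and length $O(d^3)$. It holds in a
disjoint union exactly if it holds in one of the parts.

Call a $d$-sphere with one center \emph{large} if it has more than
$\frac34\nu$ elements. The next lemma changes a large sphere in a few
places. Afterwards, the walks from its center reach a small set $U$ that
no ball can contain without containing almost everything.

\begin{lemma}\label{L-prepare}
  For every large sphere $\tau$ with center $c$, there are a connected
  structure $\tau^\circ$ on a subset of the universe of $\tau$, sets
  $\emptyset\ne U\subseteq K\subseteq\tau^\circ$ with $c\in K$, and an
  element $p\in K$ such that:
  \begin{enumerate}[(a)]
  \item There is a set $X\subseteq\tau$ of size $O(d\sqrt\nu)$ that
    contains all elements missing from $\tau^\circ$, and outside of
    which $\tau$ and $\tau^\circ$ induce the same structure.
  \item In $\tau^\circ$, no element of $K$ has a loop. The arcs with an
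    end in $K$ form a tree on $K$ that is directed away from $c$ and has
    depth less than $d$. The element $p$ has depth $d/2-1$ in this tree
    and degree less than $f$ in $\tau^\circ$.
  \item Every ball $B_e^{\tau^\circ}(b)$ that contains $U$ misses at
    most $d\sqrt\nu$ elements of $\tau^\circ$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $T$ be a breadth-first spanning tree of the Gaifman graph of
  $\tau$, rooted at $c$. Since $\tau$ has more than $\nu(d/2)$ elements,
  $T$ has a node $z$ of depth $d/2$. Let $p$ be its parent, and let $Z$
  consist of $z$ and its descendants. Then
  $|Z|\le\nu(d/2)=O(\sqrt\nu)$. Delete $Z$ and all tuples that meet it.
  If two remaining elements $u,v$ cease to be adjacent, add the tuple
  $E(u,v)$; in this case both are neighbours of $Z$. The new Gaifman
  graph $G$ is the old one with $Z$ removed. It is spanned by $T-Z$, and
  $p$ has degree less than $f$ in it.

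  Draw $\lceil f\sqrt\nu\rceil$ vertices of $G$ independently and
  uniformly at random. A ball that misses more than $d\sqrt\nu$ vertices
  contains all of them with probability at most
  $(1-d/\sqrt\nu)^{f\sqrt\nu}\le\exp(-fd)$. As $G$ has diameter less
  than $2d$, it has at most $2d\nu\le2df^d<\exp(fd)$ balls. So some
  outcome $U$ satisfies~(c) in $G$.

  Let $K$ consist of the nodes on the paths of $T$ from $c$ to
  $U\cup\{p\}$. Then $|K|=O(d\sqrt\nu)$. Remove the loops on $K$, and
  treat each edge $uv$ of $G$ with an end in $K$ as follows. If
  $u,v\in K$ and $u$ is the parent of $v$ in $T$, make $E(u,v)$ true and
  $E(v,u)$ false. If $uv$ is not an edge of $T$ inside $K$, make both
  true. The result is $\tau^\circ$. Its Gaifman graph is still $G$, so
  (b) and~(c) hold. For~(a), let $X$ consist of $K$, $Z$, and the
  neighbours of $Z$.\qed
\end{proof}

Fix these objects for every large sphere; they do not depend on $\pi$.
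Say that $\tau$ \emph{excludes} $\pi$ if some element of $\tau$ or of
$\tau^\circ$ satisfies $\mk_\pi$ in that structure. Each $\tau$ excludes
at most $2\nu$ bijections. Since $\log\ell!=\Theta(d\log d)$ and
$\log\nu=O(d)$, we have $\ell!\ge4\nu$. Hence some $\pi$ is excluded by
at most half of the large spheres, and we use this $\pi$ in $\chi_q$.
Let $\cG$ be the set of isomorphism types of large spheres that do not
exclude it. Lemma~\ref{L-count} gives
\[
  |\cG|\ge N_1(d)/4\,.
\]

For $\tau\in\cG$, let $\cB_\tau$ be the disjoint union of $\tau^\circ$
and $P_\pi$ with an additional arc from $p$ to $u_0$. Its degree is at
most $f$. For $w\in U$, let $\cB_{\tau,w}$ be $\cB_\tau$ with a loop
added at $w$. These structures have the same Gaifman graph and the same
arcs.

\begin{lemma}\label{L-critical}
  For $\tau\in\cG$ and $w\in U$, the sentence $\chi_q$ holds in
  $\cB_\tau$ and fails in $\cB_{\tau,w}$ and in $\tau$.
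\end{lemma}

\begin{proof}
  In $\cB_\tau$, the center $c$ is a source. The walks from $c$ stay in
  $K\cup P_\pi$, which has no loops, and one of them reaches the marked
  element $u_0$ in $d/2=2^{q-2}$ steps. So $c$ witnesses $\chi_q$.

  In $\cB_{\tau,w}$, the element $c$ satisfies $\lambda_{q-1}$, and no
  other element of $K\cup P_\pi$ is a source. A walk that starts outside
  $K\cup P_\pi$ never enters this set. Thus the elements outside it have
  the same marks as in $\tau^\circ$, and none of them reaches an element
  satisfying $\mk_\pi$. So $\chi_q$ has no witness. In $\tau$, no
  element satisfies $\mk_\pi$ at all.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{T-size}]
  Let $\Psi(\bar x)$ be an $f$-equivalent Hanf normal form, and let
  $M\ge1$ bound its thresholds. Choose
  $\tau,\tau_1,\dots,\tau_n\in\cG$, and let $U$ and $X$ be the sets that
  belong to $\tau$. Let $\cA_0$ be the disjoint union of
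  $\tau_1,\dots,\tau_n$ and of $M$ copies of $\cB_{\tau,w}$ for every
  $w\in U$. Let $\cA_1=\cA_0\uplus\cB_\tau$, and let $\bar a$ list the
  centers of $\tau_1,\dots,\tau_n$. By Lemma~\ref{L-critical}, $\chi_q$
  holds in $\cA_1$ but not in $\cA_0$. So some Hanf formula
  $\exists^{\ge m}y:\sphere_\sigma(\bar x,y)$ in $\Psi$, of radius $e$
  say, distinguishes $(\cA_0,\bar a)$ from $(\cA_1,\bar a)$.

  Every witness $y$ in $\cA_0$ remains one in $\cA_1$. Hence there are
  fewer than $M$ witnesses in $\cA_0$, and there is a witness
  $b\in\cB_\tau$. The ball $B=B_e^{\cB_\tau}(b)$ contains $U$. Indeed,
  if it missed some $w\in U$, then the copies of $b$ in the $M$ copies
  of $\cB_{\tau,w}$ would be witnesses in $\cA_0$.

  The comb is attached by a single edge. So $B\cap\tau^\circ$ is a ball
  of $\tau^\circ$, around $b$ if $b\in\tau^\circ$ and around $p$
  otherwise. By Lemma~\ref{L-prepare}(c), the set
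  \[
    Y=X\cup(\tau^\circ\setminus B)
  \]
  has size $O(d\sqrt\nu)$. In particular,
  $|B|\ge\frac34\nu-|Y|>\frac12\nu\ge\nu(d-1)$, which forces $e\ge d$.
  It follows that
  \[
    \sigma\cong\tau_1\uplus\dots\uplus\tau_n\uplus\rho\,,
    \qquad\text{where }\rho=S_e^{\cB_\tau}(b)\,.
  \]
  These $n+1$ parts are the components of the centers, so $\sigma$
  determines $\tau_1,\dots,\tau_n$ and $\rho$.

  We finally count the spheres $\tau$ that can lead to a given $\rho$.
  The structure $\rho$ has at most $2\nu$ elements. Deleting those in
  $Y\cup P_\pi$, of which there are $O(d\sqrt\nu)$, leaves the structure
  that $\tau$ induces outside $Y$. To recover $\tau$ from it, we add the
  $O(d\sqrt\nu)$ elements of $Y$ and the $O(d\sqrt\nu)$ tuples that meet
  $Y$, and we name the center. Altogether there are at most
  $\nu^{O(d\sqrt\nu)}=2^{O(d^2\sqrt\nu)}$ possibilities. Therefore
  $\Psi$ mentions at least $|\cG|^{n+1}\cdot2^{-O(d^2\sqrt\nu)}$
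  non-isomorphic spheres of radius at least $d$.\qed
\end{proof}

Theorems~\ref{T-construction} and~\ref{T-size} and Lemma~\ref{L-count}
now determine the worst case.

\begin{corollary}
  Fix $f\ge3$ and $n\ge0$, and consider the formulas in
  $x_1,\dots,x_n$ of quantifier rank at most $q$ and length at most
  $2^{(f-1)^d}$. In the worst case, both the length of a shortest
  $f$-equivalent Hanf normal form and the time needed to compute some
  $f$-equivalent Hanf normal form are
  \[
    2^{(n+1)\Lambda(d)+O((f-1)^d)}=N_{n+1}(d)^{1\pm O(2^{-q})}\,.
  \]
\end{corollary}

We turn to the thresholds. Put $r=2^{q-2}$. For sentences,
Theorem~\ref{T-construction} uses thresholds up to
$\nu(r+1)+1=O((f-1)^r)$.

\begin{theorem}\label{T-threshold}
  There are sentences $\theta_q$ of quantifier rank $q$ and length
  $O(r)$ such that every $f$-equivalent sentence in Hanf normal form,
  whatever its radii, has a threshold of size $\Omega((f-1)^r/r^5)$.
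\end{theorem}

The proof uses a theorem of Erd\H os and Sachs \cite{ES63}: for fixed
$f\ge3$ and every $g\ge3$, some $f$-regular graph with $O((f-1)^g)$
vertices has girth at least $g$. It also uses the following fact about
linear hashing. The squaring argument is that of Alon et
al.~\cite{ADMPT99}.

\begin{lemma}\label{L-hash}
  If $S\subseteq\bF_2^u$ and $|S|\ge t2^t$ with $t\ge1$, then some
  linear map sends $S$ onto $\bF_2^t$.
\end{lemma}

\begin{proof}
  Let $W$ be the complement of the image of $S$ in a quotient space of
  dimension $k\ge1$, and let $\alpha=|W|/2^k$ be its density. After
  dividing further by a vector $v\ne0$, the complement has density
  $|W\cap(W+v)|/2^k$. The average of this number over all $v\ne0$ is
  $|W|(|W|-1)/(2^k(2^k-1))\le\alpha^2$. Start in $\bF_2^u$ and make
  $u-t$ best choices. We reach a space of dimension $t$ in which the
  complement has density at most
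  \[
    (1-|S|/2^u)^{2^{u-t}}\le\exp(-|S|/2^t)<2^{-t}\,.
  \]
  So the complement is empty.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{T-threshold}]
  Let $\theta_q$ say that there is an $x$ from which every element with
  a loop is reached in at most $r$ steps along $E$. By repeated halving,
  this needs quantifier rank $2+(q-2)$ and length $O(r)$.

  Let $g$ be least with $(f-1)^g\ge2r^2$, and let $H$ be an $f$-regular
  graph of girth more than $2g$ with $O(r^4)$ vertices. Fix a vertex
  $v_0$, and consider a uniformly random sequence $v_0,\dots,v_r$ of
  steps in $H$ that never reverses the preceding step. If $0<j-i\le g$,
  then $v_i\ne v_j$. If $j-i>g$, condition on $v_0,\dots,v_{j-g}$. The
  next $g$ steps have $(f-1)^g$ equally likely outcomes with distinct
  ends, so $v_i=v_j$ has probability at most $1/(2r^2)$. Hence the
  sequence is a path with probability at least $1/2$. It follows that
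  some vertex $w$ is the end of $\Omega((f-1)^r/r^4)$ paths of length
  $r$ from $v_0$.

  These paths have distinct edge sets. Let $S$ be the set of their
  characteristic vectors over $\bF_2$, and let $t$ be maximal with
  $t2^t\le|S|$. Then $t=O(r)$, and so $2^t=\Omega((f-1)^r/r^5)$. By
  Lemma~\ref{L-hash}, we can assign a vector $h(uv)\in\bF_2^t$ to each
  edge $uv$ of $H$ so that every vector of $\bF_2^t$ is the sum along
  one of these paths.

  Let $\cA$ have the universe $H\times\bF_2^t$. For each edge $uv$ and
  each $a\in\bF_2^t$, let $E$ join $(u,a)$ and $(v,a+h(uv))$ in both
  directions. Put loops on the elements of $\{w\}\times\bF_2^t$. Then
  $\cA$ has degree $f$, and $(v_0,0)$ witnesses $\theta_q$. The sentence
  fails in $\cA\uplus\cA$, because both parts contain loops.
  Translations in the second coordinate are automorphisms of $\cA$, so
  every sphere with one center that is realised in $\cA$ is realised at
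  least $2^t$ times. Thus no Hanf sentence of threshold at most $2^t$
  distinguishes $\cA$ from $\cA\uplus\cA$.\qed
\end{proof}

\end{document}
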